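\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\def\var{\varepsilon}

\begin{document}

\title{Weighted $L^p$ estimates for the spatially homogeneous Boltzmann
equation with finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the homogeneous Boltzmann equation for hard potentials and Maxwellian
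molecules. If the angular kernel is integrable, or has a power singularity of
any admissible order, finite mass and energy are enough to propagate the $L^p$
norm with weight $(1+|v|^2)^{q/2}$, uniformly in time, for all $1<p\le\infty$
and all $q\ge0$. For hard potentials, higher weights appear at an explicit
rate, which is optimal in the cutoff case. For a general kernel with finite
momentum transfer and $p<\infty$, the same holds outside a bounded interval of
values of $q$. A counterexample shows that such an interval has to be excluded.
\end{abstract}

\tableofcontents

\section{Introduction}

The velocity distribution $f(t,v)\ge0$, $v\in\R^N$, $N\ge2$, of a spatially
homogeneous dilute gas obeys the Boltzmann equation
\begin{equation}\label{eq:B}
 \partial_tf=Q(f,f),\qquad f(0,\cdot)=\fin,
\end{equation}
whose collision operator is
\[
 Q(f,f)(v)=\int_{\R^N}\int_{\Sp^{N-1}}
 \big\{f(v')f(v'_*)-f(v)f(v_*)\big\}\,B\,d\sigma\,dv_* .
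\]
Here, with $u=v-v_*$,
\[
 v'=\frac{v+v_*}2+\frac{|u|}2\sigma,\qquad
 v'_*=\frac{v+v_*}2-\frac{|u|}2\sigma,\qquad
 \cos\theta=\frac u{|u|}\cdot\sigma .
\]
By the usual symmetrization, we may suppose that $B=0$ for $\theta>\pi/2$.

\medskip\noindent{\bf Assumptions}: Throughout the paper, $b\ge0$ is
measurable and
\begin{equation}\label{H0}
 B=|u|^\gamma\,b(\cos\theta),\qquad \gamma\in[0,1],\qquad
 0<\int_{\Sp^{N-1}}b\,(1-\cos\theta)\,d\sigma<\infty .
\end{equation}
Two classes of kernels are singled out. The first one is given by the cutoff
condition
\begin{equation}\label{Hcut}
 \int_{\Sp^{N-1}}b\,d\sigma<\infty .
\end{equation}
The second one consists of the kernels such that, for some $\alpha\in(0,2)$,
\begin{equation}\label{Hpow}
 b\le C\theta^{1-N-\alpha}\ \text{ on }(0,\pi/2],\qquad
 b\ge C^{-1}\theta^{1-N-\alpha}\ \text{ near }\theta=0 .
\end{equation}
Together they contain hard spheres and the inverse power laws with
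$\gamma\ge0$, with or without cutoff.

\medskip
We write $\jp v=(1+|v|^2)^{1/2}$, $\|f\|_{L^p_q}=\|\jp v^qf\|_p$ and
$1/p+1/p'=1$. A \emph{weak solution} is a nonnegative $f$, weakly continuous
from $[0,\infty)$ to $L^1$, with $f(0)=\fin$ and constant mass and energy,
which lies in $L^1_{loc}((0,\infty);L^1_{2+\gamma})$ and satisfies on
$(0,\infty)$, for all $\phi\in C^2_c$,
\[
 \frac d{dt}\int f\phi=\iint ff_*\,\cL\phi,\qquad
 \cL\phi=\int B\,\big(\phi(v')-\phi(v)\big)\,d\sigma .
\]
The last integral is first taken at fixed $\theta$.

\medskip
Under angular cutoff, weighted $L^\infty$ bounds go back to Carleman \cite{Car}
and Arkeryd \cite{Ark83}. The latter treats cutoff inverse power laws in
dimension $3$, and in particular propagates $L^\infty_q$ for $q>5$. The $L^p$
theory was developed by Gustafsson \cite{Gus} and by Mouhot and Villani
\cite{MV}. Alonso and Gamba \cite{AG} and Alonso, Gamba and Taskovi\'c
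\cite{AGT} reached $p=\infty$ for all integrable $b$, for data with a moment of
order larger than $2$. The appearance of exponential weights proven in
\cite{AGT} contains the case $q=0$, $p<\infty$, $\gamma>0$, $b\in L^1$ of
Theorem~\ref{th1} below.

Without cutoff, Desvillettes and Mouhot \cite[Theorem 1.1]{DM} obtained the
uniform propagation of $L^p_q$ for $1<p<\infty$, and the appearance of higher
weights at some polynomial rate. They assume the upper bound in \eqref{Hpow},
that $pq>2$ ($pq>4$ if $\alpha\ge1$), and that
$\fin\in L^1_{\max(p,2)q+2}$. For kernels of type \eqref{Hpow}, integrability
is also created, as shown by Silvestre \cite{Sil} and by Alonso \cite{Alo}, who
treats $L^p$ norms, $p\le\infty$, and weighted versions of them. For the same
kernels, Imbert, Mouhot and Silvestre \cite{IMS} prove the appearance of all
weights in $L^\infty$, and their propagation when $q$ is large. Under
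\eqref{H0} alone, Golding, Henderson and Silvestre \cite{GHS} propagate
$L^\infty_q$ for large $q$, as long as $\|f\|_{L^\infty_{N+\gamma}}$ is
integrable in time. These last two works allow for a space variable.

\medskip
Our purpose is to decide whether the natural hypothesis
$\fin\in L^1_2\cap L^p_q$ is sufficient, that is, whether one can do
\begin{itemize}
\item without any $L^1$ moment beyond the energy,
\item without any restriction on $p\in(1,\infty]$ and $q\ge0$,
\item without any assumption on $b$ beyond \eqref{H0}.
\end{itemize}
For the two standard classes of kernels, the answer is complete.

\begin{theorem}\label{th1}
Let $B$ satisfy \eqref{H0}, and either \eqref{Hcut} or \eqref{Hpow}. Let
$1<p\le\infty$, $q\ge0$ and $0\le\fin\in L^1_2\cap L^p_q$. Then \eqref{eq:B}
has a weak solution such that
\begin{itemize}
\item $\|f(t)\|_{L^p_q}\le C$ for all $t\ge0$,
\item if $\gamma>0$, $\|f(t)\|_{L^p_r}\le C_r\,(1+t^{-(r-q)/\gamma})$ for all
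$r>q$ and $t>0$.
\end{itemize}
The constants depend only on $N$, $B$, the exponents, the mass, and an upper
bound for the norms of $\fin$ which are assumed to be finite.
\end{theorem}

For general kernels we have a positive and a negative result.

\begin{theorem}\label{th2}
Let $B$ satisfy \eqref{H0}, and let $1<p\le\infty$, $q\ge0$,
$0\le\fin\in L^1_2\cap L^p_q$. The conclusions of Theorem~\ref{th1} hold in
each of the following cases:\\
(i) $\fin\in L^1_k$ for some $k\ne2$ with $k\ge q-(N-2)/p'$; this is automatic
if $q<2+(N-2)/p'$;\\
(ii) $p<\infty$ and $q>2+N/p'$.
\end{theorem}

\begin{theorem}\label{th3}
Let $\gamma\in[0,1]$ and $1<p\le\infty$. Put $d_*=0$ if $N=2$ and $d_*=N-1$ if
$N\ge3$, and suppose that
\[
 2+d_*/p'<q<2+N/p',\qquad 2<k<q-d_*/p' .
\]
There exist $b$ satisfying \eqref{H0} and $0\le\fin\in L^1_k\cap L^p_q$ such
that, whatever $T>0$, no weak solution belongs to
$L^1(0,T;L^1_{2+\gamma})\cap L^\infty(0,T;L^p_q)$.
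\end{theorem}

\Remarks

1. Theorem~\ref{th2} contains the theorem of \cite{DM}. For $p<\infty$ it shows
that a moment of order $4$ is enough for every $q$ and every kernel. If
$p<\infty$ and $b$ satisfies the upper bound in \eqref{Hpow}, as in \cite{DM},
Section~\ref{sec:flow} gives more: it is enough that
$\fin\in L^1_{q-(N-1)/p'}$ or that $q>\alpha+N/p'$.

\smallskip
2. The exponent $(r-q)/\gamma$ cannot be lowered for any cutoff kernel. Indeed,
then $f(t)\ge\fin\,e^{-Ct\jp v^\gamma}$. Let $\fin$ have $L^p_q$ norm
$(1+j)^{-2}$ on the $j$-th dyadic shell, and be carried there by a set so small
that the energy is finite. Then
$\|f(t)\|_{L^p_r}\ge C^{-1}t^{-(r-q)/\gamma}|\log t|^{-2}$ for small $t$.

\smallskip
3. Our solutions are limits of solutions of truncated problems. We do not
discuss uniqueness; see \cite{MW} for the cutoff case and \cite{TV} for
$\gamma=0$. The condition $f\in L^1(0,T;L^1_{2+\gamma})$ in Theorem~\ref{th3} is
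empty when $\gamma=0$. When $\gamma>0$, all these limits satisfy it, by
Lemma~\ref{lem:mom}.

\smallskip
4. For $N=2$ and $p<\infty$, Theorems~\ref{th2} and~\ref{th3} match up to
endpoints: the exceptional interval is $(2,2+2/p')$, and the moment needed
there is of order $q$. For general kernels and finite energy data, we leave
open the endpoints, the range $2+(N-2)/p'\le q\le2+(N-1)/p'$ when $N\ge3$, and
the range $q\ge N+2$ when $p=\infty$.

\medskip
From \cite{DM} we take the splitting of $b$ and the use of Young's inequality
together with the change of variables of \cite{ADVW}. The form of Young's
inequality which keeps a dissipation term was used in \cite{Alo}. The gain of
integrability of the cutoff part is in the line of \cite{Lio,MV}, integrals
over hyperplanes come from \cite{Car,Ark83}, and weights growing with
$t\jp v^\gamma$ occur in \cite{AGT}. We add two ideas. First, we isolate the
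collisions in which a particle receives a kick larger than its own velocity.
They are responsible for the extra moments, and for the counterexample. Second,
on each dyadic shell we integrate in time \emph{before} summing over the
shells. A shell of radius $R$ is emptied in a time $R^{-\gamma}$, and this
compensates exactly for the growth of the kernel.

Section~\ref{sec:func} contains the inequalities in which time plays no role.
In Section~\ref{sec:flow} they yield Theorem~\ref{th2} and the cutoff part of
Theorem~\ref{th1}. Section~\ref{sec:sing} completes the proof of
Theorem~\ref{th1}, and Section~\ref{sec:cex} is devoted to Theorem~\ref{th3}.

\section{Functional inequalities for the collision operator}\label{sec:func}

\subsection{Notation}

We put $s=\sin(\theta/2)$, $c=\cos(\theta/2)$ and
$\beta(d\theta)=|\Sp^{N-2}|\,b\,\sin^{N-2}\theta\,d\theta$. We write
$\sigma=\cos\theta\,u/|u|+\sin\theta\,\xi$, where $\xi$ is a unit vector
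orthogonal to $u$, and $\E$ denotes the average over $\xi$. Then
\begin{equation}\label{eq:geo}
 v'=v-s^2u+sc|u|\xi,\qquad |v'-v|=s|u|,\qquad |v'-v_*|=c|u| .
\end{equation}
In polar coordinates around $v_*$, the map $v\mapsto v'$ multiplies the radius
by $c$ and turns the direction by the angle $\theta/2$. Hence, for fixed $v_*$
and $\theta\in(0,\pi)$ (cf.\ \cite{ADVW}),
\begin{equation}\label{eq:cv}
 \int\E F(v,v')\,dv=c^{-N}\int\E F(\tilde v,v)\,dv,\qquad
 \tilde v=v+\frac sc|u|\xi .
\end{equation}
The gain operator at a fixed angle is defined by
$\int\cG_\theta(g,h)\phi=\iint g_*h\,\E\phi(v')$, that is,
$\cG_\theta(g,h)=c^{-N}\int g_*\,\E h(\tilde v)\,dv_*$. It satisfies
$\cG_\theta(g,h)=\cG_{\pi-\theta}(h,g)$. Interpolation between $p=1$ and
$p=\infty$ gives
\begin{equation}\label{eq:young}
 \|\cG_\theta(g,h)\|_p\le
 \min\big\{c^{-N/p'}\|g\|_1\|h\|_p,\ s^{-N/p'}\|g\|_p\|h\|_1\big\}.
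\end{equation}
Polar coordinates in the hyperplane $v+u^\perp$ give Carleman's formula, valid
for any kernel on $(0,\pi)$:
\begin{equation}\label{eq:carl}
 \int c^{-N}\,\E h(\tilde v)\,\beta(d\theta)
 =\frac{2^{N-1}}{|u|^{N-1}}\int_{v+u^\perp}c^{N-2}\,b\,h(\tilde v)\,d\tilde v .
\end{equation}
Suprema over hyperplanes are always essential suprema.

In this section $f\ge0$ belongs to every $L^\infty_r$, has mass $1$, and
satisfies $\int f(\jp v^2+|\log f|)\le E_0$. For $j\ge0$ we set
\[
 \Omega_j=\{2^j\le\jp v<2^{j+1}\},\qquad f_j=f1_{\Omega_j},\qquad
 \mu_j=\|f_j\|_1,\qquad m_r=\|f\|_{L^1_r}.
\]
Constants may depend on $N$, $\gamma$, $E_0$, the exponents, upper and lower
bounds for $\int s^2\beta$, and the constants in \eqref{Hpow} when it is used.
Using the entropy for bounded $x$ and the energy for large $x$, we see that,
uniformly in $f$,
\begin{equation}\label{eq:nonconc}
 \sup_x\int_{|v-x|\le\varrho\jp x}f\,dv\longrightarrow0
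 \quad\text{as }\varrho\to0 .
\end{equation}
In particular there are $R_0\ge1$ and $\varrho_0>0$ such that
\begin{equation}\label{eq:bulk}
 \int f_*\,1_{\{|v_*|\le R_0,\ |u|\ge\varrho_0\jp v\}}\,dv_*\ge\frac12
 \quad\text{for all }v .
\end{equation}

A positive radial $C^2$ function $W$ is called \emph{temperate} if
$\jp v|\nabla W|+\jp v^2|\nabla^2W|\le LW$ for some $L$. Constants depend on
such a weight only through $L$. Products and inverses of temperate weights are
temperate, and $W(x)$, $W(y)$ are comparable whenever $\jp x$, $\jp y$ are.

\subsection{Inequalities for the moments}

In this subsection and the next one, the statements are for integrable $b$, but
the constants do not involve an upper bound for its integral. We begin with an
inequality of Povzner type.

\begin{lemma}\label{lem:pov}
Let $\phi$ be temperate, with $\phi\jp v^{-k}$ nondecreasing in $|v|$ for some
$k>2$. Then
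\[
 \int Q(f,f)\,\phi\le C\phi(0)-C^{-1}\int f\phi\,\jp v^\gamma .
\]
\end{lemma}

\begin{proof}
The left-hand side is
$\iint_{|v_*|\le|v|}ff_*|u|^\gamma\int\Delta\,\beta$, with
$\Delta=\E[\phi'+\phi'_*-\phi-\phi_*]$. By \eqref{eq:geo} and Taylor's formula,
$\Delta\le Cs^2\phi(v)$.

Suppose now that $\jp{v_*}\le\eta\jp v$, with $\eta$ small. We have
$\jp{v'}^2=c^2\jp v^2+s^2\jp{v_*}^2+2sc|u|\,\xi\cdot v_*$. We view $\phi$ as a
function of $\jp v^2$ and expand to second order in the last term, whose
average is zero. This gives $\E\phi'\le(1-s^2+C\eta^2s^2)\phi$. For the slow
particle, Taylor's formula and the bound $\jp{v'_*}\le(s+2\eta)\jp v$ give
respectively
\[
 \E\phi'_*-\phi_*\le Cs^2(s+\eta)^{k-2}\phi,\qquad
 \phi'_*\le(s+2\eta)^k\phi .
\]
We use the first bound for $s$ below a small threshold and the second one
above it. Since $s^{k-2}\le2^{1-k/2}<1$, we get $\Delta\le-C^{-1}s^2\phi$ when
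$\eta$ is small enough. Finally, the set $\{\jp{v_*}>\eta\jp v\}$ has mass at
most $C\jp v^{-2}$, so the negative term dominates outside a fixed ball.
\end{proof}

The moment $m_{2+\gamma}$ need not be integrable near $t=0$ when only the
energy is finite. The following quantity will replace it:
\[
 \lambda_k(f)=\int f\jp v^\gamma
 \int\min\big\{(s\jp v)^2,(s\jp v)^k\big\}\,\beta(d\theta)\,dv,\qquad 1<k<2 .
\]

\begin{lemma}\label{lem:flux}
For $1<k<2$, we have
$\int Q(f,f)\jp v^k\ge C^{-1}\lambda_k(f)-Cm_{k+\gamma}$.
\end{lemma}

\begin{proof}
The Hessian of $\jp v^k$ is at least $k(k-1)\jp v^{k-2}$. Thus
\[
 \E\jp{v'}^k-\jp v^k\ge
 -ks^2|u|\jp v^{k-1}+C^{-1}s^2|u|^2(\jp v+s|u|)^{k-2}.
\]
The first term contributes at least $-Cm_{k+\gamma}$. In the second one we keep
only $|v|\le R_0$ and $|v_*|\ge2R_0$, which produces
$C^{-1}\lambda_k(f)-C$.
\end{proof}

\subsection{The splitting and the dissipative part}

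Let $b=b_1+b_2$ with $b_1,b_2\ge0$, where $b_1$ is bounded and supported in
$\{\theta\ge\theta_0\}$ for some $\theta_0>0$, and $\var=\int s^2\beta_2$ is
small. Constants do not depend on the splitting unless we say so.

A collision $(v,v_*)\mapsto v'$ is called \emph{gentle} if
$s\jp{v_*}\le\jp v/10$, and \emph{violent} otherwise. We denote by $\chi$ the
indicator function of the gentle collisions. By \eqref{eq:geo} and
$s\le2^{-1/2}$,
\begin{equation}\label{eq:gv}
 \jp v/6\le\jp{v'}\le2\jp v\quad\text{if }\chi=1,\qquad
 \jp{v'}\le20\,s\jp{v_*}\quad\text{if }\chi=0 .
\end{equation}
Let $Q_1^+$ be the gain term of $b_1$, and $V$ the violent part of the gain
term of $b_2$:
\[
 \int V\phi=\iint ff_*|u|^\gamma\int(1-\chi)\,\E\phi(v')\,\beta_2 .
\]
We treat $S=Q_1^++V$ as a source. The rest of the operator is dissipative, and
the dissipation is measured by
\[
 \cE_\rho(F)=\int F^2\jp v^\gamma\rho
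 +\iint f_*|u|^\gamma\rho(v)\int\chi\,\E\big(F(v')-F(v)\big)^2\beta_2 .
\]

\begin{proposition}\label{prop:en}
Let $w,\rho$ be temperate, $H=fw$ and $1<k<2$. If $\var$ is small enough, then
for all $P\in(1,\infty)$
\[
 \int\big(Q(f,f)-S\big)\,wH^{P-1}\rho\le
 -\nu_0\int H^P\jp v^\gamma\rho-\frac{\cE_\rho(H^{P/2})}{CPP'}
 +C\lambda_k(f)\int H^P\rho .
\]
The last term can be omitted if $\var\,m_{2+\gamma}$ is small enough. The
constants $\nu_0\in(0,1]$ and $C$, and the smallness conditions, are
independent of $P$.
\end{proposition}

\begin{proof}
We have $Q(f,f)-S=Af-\nu f$, where the collision frequency $\nu$ of $b_1$ is at
least $3\nu_0\jp v^\gamma$ by \eqref{eq:bulk}. By \eqref{eq:cv}, the linear
operator $A$ and its adjoint are
\begin{align*}
 AW&=\int f_*|u|^\gamma\int
 \E\big[c^{-N-\gamma}\chi(\tilde v)W(\tilde v)-W(v)\big]\beta_2\,dv_*,\\
 A^*W&=\int f_*|u|^\gamma\int\E\big[\chi(v)W(v')-W(v)\big]\beta_2\,dv_* .
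\end{align*}
Let $W$ be temperate. If $s|u|\le\jp v/4$, we bound $\chi$ by $1$ and use
Taylor's formula, with $\E\tilde v=v$ and $\E v'=v-s^2u$. Both averages are then
at most $Cs^2(1+|u|^2\jp v^{-2})W$. If $s|u|>\jp v/4$, they are at most $CW$ by
\eqref{eq:gv}. Separating $|v_*|\le|v|$ from $|v_*|>|v|$, we obtain
\begin{equation}\label{eq:AW}
 \max(AW,A^*W)\le
 C\big(\var\jp v^\gamma+\min\{\lambda_k(f),\var\,m_{2+\gamma}\}\big)W .
\end{equation}
Next,
\[
 \int Af\,wH^{P-1}\rho=\iint f_*|u|^\gamma\int
 \E\Big[\chi\frac{(w\rho)(v')}{w(v)}H(v)H(v')^{P-1}-(H^P\rho)(v)\Big]\beta_2 .
\]
We apply the inequality
\[
 xy^{P-1}\le\frac{x^P}P+\frac{y^P}{P'}-\frac{(x^{P/2}-y^{P/2})^2}{\max(P,P')},
\]
which is the arithmetic-geometric inequality between $(xy)^{P/2}$ and one of
$x^P$, $y^P$. Since $(w\rho)(v')/w(v)\ge\rho(v)/C$ when $\chi=1$, the integral is
at most
\[
 \int H^P\rho\,\Big(\frac1P\,\frac{A^*(w\rho)}{w\rho}
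 +\frac1{P'}\,w\,A(1/w)\Big)
\]
minus $(CPP')^{-1}$ times the second term of $\cE_\rho(H^{P/2})$. We conclude
by \eqref{eq:AW}.
\end{proof}

\subsection{The source terms}

Here $b_2$ need not be integrable. Let $V^{n,l,i}$ be the part of $V$ which
comes from $s\in I_n=(2^{-n-1},2^{-n}]$, $v_*\in\Omega_l$ and $v\in\Omega_i$. We
use two choices of parameters $(d,\bar\beta_n)$:
\begin{itemize}
\item in general, $d=N-2$ and $\bar\beta_n=\beta_2(\{s\in I_n\})$;
\item under the upper bound in \eqref{Hpow}, $d=N-1$ and
$\bar\beta_n=2^{n\alpha}$, except that $\bar\beta_n=0$ if $b_2$ vanishes for
$s\in I_n$.
\end{itemize}

\begin{proposition}\label{prop:V}
Put $h=l-n$. The function $V^{n,l,i}$ vanishes unless $i\le h+4$, and it is
supported in the shells $\Omega_j$ with $j\le h+5$. For $1\le p\le\infty$,
\begin{align}
 \Big\|\sum_iV^{n,l,i}\Big\|_p
 &\le C\beta_2(\{s\in I_n\})\,2^{nN/p'}\,2^{\gamma l}\|f_l\|_p,\label{eq:V1}\\
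 \|V^{n,l,i}\|_p
 &\le C\bar\beta_n\,2^{\gamma l}\mu_l\,2^{(i-h)d/p'}\|f_i\|_p .\label{eq:V2}
\end{align}
\end{proposition}

\begin{proof}
The statements on the supports follow from the definition of $\chi$ and from
\eqref{eq:gv}. In these collisions $|u|\le C2^l$. So \eqref{eq:young} gives
\eqref{eq:V1}, and it gives \eqref{eq:V2} if $p=1$ or $i>h-5$.

It remains to bound the linear map $f_i\mapsto V^{n,l,i}$ in $L^\infty$ when
$i\le h-5$, and to interpolate. If $\tilde v\in\Omega_i$ and $v_*\in\Omega_l$,
then $|\tilde v-v_*|$ and $|v-v_*|=c|\tilde v-v_*|$ are of order $2^l$. For
fixed $v,v_*,\theta$, the point $\tilde v$ therefore runs over an
$(N-2)$-sphere whose radius is of order $2^h$. The proportion of this sphere
which lies in $\Omega_i$ is at most $C2^{(i-h)(N-2)}$. This settles the case
$d=N-2$. For $d=N-1$ we use \eqref{eq:carl} instead, and find the factor
$C2^{-l(N-1)}2^{n(N-1+\alpha)}2^{i(N-1)}=C2^{n\alpha}2^{(i-h)(N-1)}$.
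\end{proof}

We write $Q_1^+=\sum_lQ^l$, where $Q^l$ comes from the collisions in which the
faster incoming particle lies in $\Omega_l$. By conservation of energy, $Q^l$
is supported in the shells $\Omega_j$ with $j\le l+1$. We also put
\[
 z_j(g)=2^{-j(N-1)}\sup_{E\text{ hyperplane}}\int_{E\cap\Omega_j}g
 \ \le\ C\|g\|_{L^\infty(\Omega_j)} .
\]

\begin{proposition}\label{prop:Q}
Let $\eta>0$ and $1<p<\infty$. With constants depending on $b_1$, and for some
$\delta_1=\delta_1(N,p)>0$,
\begin{align}
 \|Q^l\|_{L^p(\Omega_j)}&\le2^{\gamma l-\delta_1(l-j)}
 \big(\eta\|f_l\|_p+C_\eta2^{-lN/p'}\mu_l\big),\label{eq:Qa}\\
 \|Q^l\|_\infty&\le C2^{\gamma l}\min\Big\{\|f_l\|_\infty,\ \|f\|_2^2,\
 \mu_l\sum_{i\le l}2^{(i-l)(N-1)}\|f_i\|_\infty\Big\},\label{eq:Qb}\\
 \|Q^l\|_\infty&\le2^{\gamma l}\big(\eta\|f_l\|_\infty+C_\eta z_l(f)\big),
 \label{eq:Qc}\\
 z_j(Q^l)&\le2^{\gamma l+(l-j)(N-1)}
 \big(\eta\|f_l\|_\infty+C_\eta2^{-lN}\mu_l\big).\label{eq:Qd}
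\end{align}
\end{proposition}

\begin{proof}
By symmetry,
$Q^l\le C2^{\gamma l}\int_{\theta_0}^{\pi-\theta_0}\cG_\theta(g,f_l)\,d\theta$
with $g=\sum_{i\le l}f_i$. The first two bounds in \eqref{eq:Qb} follow from
\eqref{eq:young} and from
$\cG_\theta(g,h)^2\le\cG_\theta(g^2,1)\,\cG_\theta(1,h^2)$. For the third one,
we exchange the two arguments, and use \eqref{eq:carl} if $i\le l-2$ and
\eqref{eq:young} otherwise.

For the other estimates, we first remove the collisions with
$|u|\le\varrho2^l$. Their contribution lives on the shells $|j-l|\le1$. As a
linear function of $f_l$, it has norm $o(1)2^{\gamma l}$ on $L^1$ and on
$L^\infty$ as $\varrho\to0$, by \eqref{eq:nonconc}. It is thus covered by the
terms in $\eta$ once $\varrho$ is fixed small enough.

In the remaining part we freeze $v_*$, take it as the origin, and divide
velocities by $2^l$. The integration against $g_*$ is done at the end. By
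\eqref{eq:carl}, we have to estimate a constant times the Radon transform
\[
 \cR F(x)=\int_{y\cdot x=|x|^2}F(y)\,dy,\qquad \varrho'\le|x|\le4,
\]
where $F$, the rescaled $f_l$, is supported in $\{|y|\le4\}$, and
$\varrho'\in(0,1)$. This gives \eqref{eq:Qc}.

On such domains, $\cR$ is bounded on $L^1$ and on $L^\infty$. By the theorem of
Oberlin and Stein \cite{OS}, the Radon transform also maps $L^{(N+1)/N}(\R^N)$
to $L^{N+1}(\R\times\Sp^{N-1})$. By interpolation,
\begin{equation}\label{eq:radon}
 \cR:L^{p_1}\to L^{p_2}\quad\text{for some }1<p_1<p<p_2 .
\end{equation}
We scale back and use H\"older's inequality on $\Omega_j$. With
$\delta_1=N/p-N/p_2$, this yields the bound
$C2^{\gamma l-\delta_1(l-j)}2^{lN(1/p-1/p_1)}\|f_l\|_{p_1}$. Interpolating
$L^{p_1}$ between $L^1$ and $L^p$, we get \eqref{eq:Qa}.

For \eqref{eq:Qd}, it is enough to bound the integral of $\cR F$ along any line
$x=x_0+\tau e$, $|e|=1$, by $\eta\|F\|_\infty+C_\eta\|F\|_1$. The function
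$\tau\mapsto y\cdot x-|x|^2$ is quadratic, with derivative $(y-2x)\cdot e$. By
the coarea formula, the region $|(y-2x)\cdot e|\ge\zeta$ contributes at most
$C\zeta^{-1}\|F\|_1$. With $y=x+y'$, $y'\perp x$, the other region is
$|y'\cdot e-x\cdot e|<\zeta$. Let $\zeta<\varrho'/2$. If the projection of $e$
on $x^\perp$ is shorter than $\varrho'/10$, this region does not meet the
support of $F$. Otherwise it is a strip of width at most $20\zeta/\varrho'$. So
it contributes at most $C\zeta\|F\|_\infty$.
\end{proof}

\subsection{Coercivity for singular kernels}

\begin{proposition}\label{prop:coer}
Suppose that $b_2\ge C^{-1}\theta^{1-N-\alpha}$ near $\theta=0$. The following
holds for $F\ge0$, with constants $C$ depending on $b_2$.

(a) There are $p_1\in(1,2)$ and $A_0,\varsigma\ge0$, depending only on
$N,\gamma,\alpha$, such that for $\rho_j=2^{\varsigma j}\jp v^{-N-\varsigma}$,
$j\ge0$, and all $\Lambda>0$,
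\[
 \cE_{\rho_j}(F)\ge\Lambda2^{\gamma j}
 \Big(\|F\|^2_{L^2(\rho_j)}-C\Lambda^{A_0}\|F\|^2_{L^{p_1}(\rho_j)}\Big).
\]

(b) If $\alpha>1$, $2^l\ge100R_0$, and $E$ is a hyperplane at distance at most
$2^l/100$ from the origin, then
$2^{l(1+\gamma)}\int_{E\cap\Omega_l}F^2\le C\,\cE_1(F)$.
\end{proposition}

\begin{proof}
(a) Let $v\in\Omega_i$, and let $v_*$ be as in \eqref{eq:bulk}, so that $|u|$ is
of order $2^i$. If $\tau\le\tau_0$ with $\tau_0$ small, the collisions with
$\tau\le\theta\le2\tau$ are gentle, and $v'$ lies in
$\tilde\Omega_i=\bigcup_{|l-i|\le3}\Omega_l$. With averages taken over the
corresponding $\sigma$,
\[
 F(v)^2\le2\,{\rm av}\big(F(v')-F(v)\big)^2+2\big({\rm av}\,F(v')\big)^2 .
\]
The last average is at most
$C\tau^{1-N}\int_{\theta\le\pi/2}(F1_{\tilde\Omega_i})(v')\,d\sigma$. After
rescaling, this integral is dominated by the adjoint of $\cR$ on fixed annuli,
which maps some $L^{p_1}$, $p_1<2$, to $L^2$ by \eqref{eq:radon}. We integrate
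in $v$ and against $f_*$, and obtain
\[
 \int_{\Omega_i}F^2\le C\tau^\alpha2^{-\gamma i}D_i
 +C\tau^{2-2N}2^{iN(1-2/p_1)}\|F\|^2_{L^{p_1}(\tilde\Omega_i)},
\]
where $D_i$ is the part of $\cE_1(F)$ in which $v\in\Omega_i$. This inequality
also holds for $\tau>\tau_0$, because $D_i\ge2^{\gamma i}\int_{\Omega_i}F^2$.

Let $A_0=(2N-2)/\alpha$ and $\varsigma=\gamma A_0/(2/p_1-1)$. We choose
$\tau^\alpha=2^{\gamma(i-j)}/\Lambda$ and multiply by
$2^{\varsigma(j-i)-iN}$, which is the size of $\rho_j$ on $\tilde\Omega_i$. The
last term becomes
$C\Lambda^{A_0}(\int_{\tilde\Omega_i}F^{p_1}\rho_j)^{2/p_1}$. We sum over $i$,
using $2/p_1>1$, and change $\Lambda$ by a constant factor.

(b) Fix $|v_*|\le R_0$, and let $J=[2^{l-1},2^{l+2}]$. All collisions with
$|u|\in J$ are gentle. The two points $\tilde v$ associated with $\xi$ and
$-\xi$ lie on the same sphere centered at $v_*$, and they make the angle
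$\theta$. We compare the values of $F$ at these two points with $F(v)$. For
$F_R(\omega)=F(v_*+R\omega)$, formula \eqref{eq:cv} and invariance under
rotations give
\[
 \int_JR^{N-1}\iint b_2(\omega\cdot\omega')\,|F_R(\omega)-F_R(\omega')|^2
 \,d\omega\,d\omega'\,dR
 \le4\int_{|u|\in J}\int\E\big(F(v')-F(v)\big)^2\beta_2\,dv .
\]
After adding $\int_{|u|\in J}F^2$, the left-hand side controls
$\int_JR^{N-1}\|F_R\|^2_{H^{\alpha/2}(\Sp^{N-1})}\,dR$. The hyperplane $E$ is at
distance less than $R/2$ from $v_*$. Since $\alpha/2>1/2$, the trace theorem on
the sphere and the coarea formula give
\[
 \int_{E\cap\Omega_l}F^2\le C\int_JR^{N-2}\|F_R\|^2_{H^{\alpha/2}}\,dR .
\]
It remains to multiply by $2^{l(1+\gamma)}f_*$ and to integrate over
$|v_*|\le R_0$.
\end{proof}

\section{Application to the solutions of the equation}\label{sec:flow}

We normalize the mass to $1$. We replace $b$ by
$b^{(n)}=b\,1_{\{b\le n,\,\theta\ge1/n\}}$, and $\fin$ by a normalized
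restriction to a bounded set on which it is bounded. The truncated problem has
a unique solution which conserves mass and energy, and its entropy is
nonincreasing \cite{Ark72,MW}. By \cite[Theorem 1.1]{DM}, it is bounded in every
$L^2_r$. The Cauchy--Schwarz argument used for \eqref{eq:Qb} bounds the gain
term in $L^\infty_r$ by $C_n\|f\|^2_{L^2_{r+\gamma}}$. So $f$ is bounded in every
$L^\infty_r$ on bounded time intervals, and all the quantities below are
finite. We look for bounds which do not depend on the truncations.

We take $b_1=b^{(n_0)}$ and $b_2=b^{(n)}-b^{(n_0)}$, with $n_0$ large and fixed,
and $n\to\infty$. The symbol $o(1)$ denotes a quantity which tends to $0$ as
$n_0\to\infty$, uniformly with respect to the truncations and to time. We write
$\bar t=\min(t,1)$.

\subsection{Bounds in $L^1$}

The next lemma is a dyadic version of the classical moment estimates
\cite{Des,Wen}.

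\begin{lemma}\label{lem:mom}
Let $k\ge2$, $1\le P\le\infty$, and suppose that $(2^{kj}\mu_j(0))_j\in\ell^P$.
Then $(2^{kj}\mu_j(t))_j$ is bounded in $\ell^P$, uniformly in $t$. If
$\gamma>0$ and $r>k$, then $m_r(t)\le C\,\bar t^{\,-(r-k)/\gamma}$. Moreover
$\int_0^1\lambda_{k_0}(f)\,dt\le C$ for $1<k_0<2$.
\end{lemma}

\begin{proof}
For $k=2$, the first claim is a consequence of the conservation of energy. For
$k>2$, choose $2<k_1<k<k_2$ and apply Lemma~\ref{lem:pov} to
\[
 \phi_j=\big((2^{-j}\jp v)^{-k_1}+(2^{-j}\jp v)^{-k_2}\big)^{-1}.
\]
Since $\phi_j\ge\phi_j(0)$, we get $\mu_j(t)\le C\int\fin\phi_j$. Hence
$(2^{kj}\mu_j(t))$ is dominated by the convolution of $(2^{kj}\mu_j(0))$ with a
summable sequence.

Next, $m_r\le CR^{r-k}+R^{-\gamma}m_{r+\gamma}$ for every $R>0$. Optimizing in
$R$ and using Lemma~\ref{lem:pov}, we find
$m_r'\le C-C^{-1}m_r^{1+\gamma/(r-k)}$, whence the second claim. With $k=2$, it
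shows that $\int_0^1m_{k_0+\gamma}\,dt\le C$, and this is obvious if $\gamma=0$.
The last claim then follows from Lemma~\ref{lem:flux}.
\end{proof}

We fix $k_0\in(1,2)$ and put $\lambda(t)=\lambda_{k_0}(f(t))1_{t\le1}$. Let
$w,\rho$ be temperate, $H=fw$ and $\cN=\|H\|_{L^P(\rho)}$. Since $m_{2+\gamma}$
is bounded for $t\ge1$, Proposition~\ref{prop:en} gives, for $n_0$ large and all
$P\in(1,\infty)$,
\begin{equation}\label{eq:ode}
 \frac{d\cN}{dt}+\cN^{1-P}\Big(\nu_0\int H^P\jp v^\gamma\rho
 +\frac{\cE_\rho(H^{P/2})}{CPP'}\Big)\le C\lambda\,\cN+\|wS\|_{L^P(\rho)} .
\end{equation}

\subsection{The estimate on dyadic shells}

A single family of weights will give propagation, appearance and uniformity in
time. Let $a=0$ if $\gamma=0$, and let $a\ge2/\gamma$ be arbitrary if
$\gamma>0$. Let $0\le\delta\le\min(q,1)$, and let $\kappa>0$ be the small number
fixed in Proposition~\ref{prop:main}. For $0\le t\le T$ we define
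\[
 \omega_j(t)=2^{qj}e^{\kappa(t-T)}\,\frac{\pi_j(t)^{a+\delta}}{\pi_j(T)^\delta},
 \qquad \pi_j(t)=1+\kappa\,\bar t\,2^{\gamma j}.
\]
With $M=q+a+1$, we have
\begin{equation}\label{eq:om}
 2^{q-\delta}\le\omega_{j+1}/\omega_j\le2^M,\qquad
 \omega_j'\le\kappa(a+2)2^{\gamma j}\omega_j .
\end{equation}
For a function $g(t,v)$ we put
\[
 [g]_j=\int_0^T\omega_j(t)\,\|g(t)\|_{L^p(\Omega_j)}\,dt,\qquad
 [g]=\big\|([g]_j)_j\big\|_{\ell^p}.
\]
The unknowns are
\[
 X=\big\|(\omega_j(T)\|f_j(T)\|_p)_j\big\|_{\ell^p},\qquad
 Y=[\jp v^\gamma f],\qquad U=\sup_{t\le T}\|f(t)\|_{L^p_q}.
\]
Note that
\begin{equation}\label{eq:X}
 \|f(T)\|_{L^p_q}+\bar T^a\|f(T)\|_{L^p_{q+a\gamma}}\le CX .
\end{equation}
By interpolation in the weight, both bounds of Theorem~\ref{th1} follow if, for
each $a$, we bound $X$ uniformly in $T$. All the constants below are
independent of $T$.

\begin{proposition}\label{prop:main}
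There are $\kappa>0$ and $C_0$, independent of $n_0$ (large enough), such that
\[
 X+Y\le C_0\big(\|\fin\|_{L^p_q}+[Q_1^+]+[V]\big).
\]
\end{proposition}

\begin{proof}
The weights $w_j=(2^{-j}\jp v+2^j\jp v^{-1})^{-M-3}$ are uniformly temperate.
They satisfy $w_j\ge1/C$ on $\Omega_j$, and
\begin{equation}\label{eq:wj}
 \omega_jw_j\le C2^{-3|i-j|}\omega_i\quad\text{on }\Omega_i .
\end{equation}
Let $J$ be a large integer, $\nu_1=\nu_02^{-\gamma J}$ and
$\kappa=\nu_1/(2a+4)$. We use \eqref{eq:ode} with $w=w_j$ and $\rho=1$. With
$H_<=H1_{\{\jp v<2^{j-J}\}}$, we have
$\cN^{1-P}\int H^P\jp v^\gamma\ge2^{\gamma(j-J)}(\cN-\|H_<\|_P)$. We multiply by
$\omega_j\exp(-C\int_0^t\lambda)$ and integrate. By \eqref{eq:om} and
Lemma~\ref{lem:mom},
\[
 (\omega_j\cN)(T)+\frac{\nu_1}2\int_0^T2^{\gamma j}\omega_j\cN\,dt
 \le C(\omega_j\cN)(0)
 +C\int_0^T\omega_j\big(\|w_jS\|_P+\nu_12^{\gamma j}\|H_<\|_P\big)dt,
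\]
where $C$ is independent of $J$ and $P$. We let $P\to p$, take the $\ell^p$
norm in $j$, and use \eqref{eq:wj}. The term in $H_<$ contributes at most
$C\nu_12^{-2J}Y$, and it is absorbed by the left-hand side if $J$ is large.
\end{proof}

The $L^1$ bounds enter through the quantities
\[
 \cM(k,P)=\Big\|\Big(\int_0^T2^{(k-q+\gamma)j}\,\omega_j\,\mu_j\,dt\Big)_j
 \Big\|_{\ell^P}.
\]

\begin{lemma}\label{lem:M}
We have $\cM(k,P)\le C$ if $k<2$. The same is true if $k\ge2$, $\delta>0$ and
$(2^{kj}\mu_j(0))_j\in\ell^P$. In particular $\cM(q-N/p',p)\le C$ provided that
\begin{equation}\label{eq:delta}
 q<2+N/p'\quad\text{or}\quad\delta>0 .
\end{equation}
\end{lemma}

\begin{proof}
If $\gamma=0$, then $\omega_j\le C2^{qj}e^{\kappa(t-T)}$, and we use
Lemma~\ref{lem:mom} and Minkowski's inequality. If $\gamma>0$, let
$k^*=\max(k,2)$. Lemma~\ref{lem:mom} gives $\mu_j\le C2^{-k^*j}\pi_j^{-a-3}$. So
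the $j$-th term is at most
\[
 \frac{C2^{(k-k^*)j}}{\pi_j(T)^{\delta}}
 \int_0^T\frac{2^{\gamma j}e^{\kappa(t-T)}}{\pi_j(t)^{2}}\,dt
 \le C2^{(k-k^*)j}\min\big\{\bar T2^{\gamma j},(\bar T2^{\gamma j})^{-\delta}\big\}.
\]
The sum over $j$ is bounded if $k<2$ or $\delta>0$. The last assertion follows
from $2^{(q-N/p')j}\mu_j\le C2^{qj}\|f_j\|_p$ at $t=0$.
\end{proof}

From now on we always impose \eqref{eq:delta}. We distinguish three situations.
\begin{itemize}
\item[(A)] $q<2+(N-2)/p'$. We then take $\delta=0$, $d=N-2$, and
$k=k_0\in(1,2)$ with $k\ge q-d/p'$.
\item[(B)] $q>0$ and $\fin\in L^1_k$ with $k\ge q-d/p'$. Here either $d=N-2$ and
$k>2$, or $d=N-1$, $k\ge2$ and the upper bound in \eqref{Hpow} holds. We take
$\delta\in(0,q)$ such that $k-\delta\ge2$ in the first case and
$k-\delta>\alpha$ in the second.
\item[(C)] $\delta<q$ and $\int s^{q-\delta-N/p'}\beta<\infty$, for the
untruncated kernel.
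\end{itemize}

\begin{proposition}\label{prop:VV}
In each of the situations (A), (B), (C),
\[
 [V]\le o(1)\,(Y+U)+C\int_0^T\lambda\,\|f\|_{L^p_q}\,dt .
\]
\end{proposition}

\begin{proof}
In this proof, $n$ is the angular index of Proposition~\ref{prop:V} and
$h=l-n$. In situation (C), \eqref{eq:V1} and \eqref{eq:om} give
\[
 [V]_j\le C\sum_n\beta_2(\{s\in I_n\})\,2^{-n(q-\delta-N/p')}
 \sum_{h\ge j-5}2^{-(q-\delta)(h-j)}\,[\jp v^\gamma f]_{h+n}.
\]
Thus $[V]\le CY\int s^{q-\delta-N/p'}\beta_2=o(1)Y$.

In situations (A) and (B) we use \eqref{eq:V2}. We have
\[
 \sum_{i\le h+4}2^{(i-h)d/p'}\|f_i\|_p\le C2^{(k-q)h}\|f\|_{L^p_q}.
\]
With $h_+=\max(h,0)$, Minkowski's inequality then gives
\[
 [V]\le C\int_0^T\|f\|_{L^p_q}\,\Theta\,dt,\qquad
 \Theta=\sum_{n,l:\ h\ge-4}\bar\beta_n\,2^{\gamma l}\mu_l\,2^{(k-q)h}\omega_{h_+}.
\]
In situation (B), $2^{-qh}\omega_{h_+}\le C2^{\delta n}2^{-ql}\omega_l$.
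Therefore
\[
 \int_0^T\Theta\,dt\le C\cM(k,1)\sum_n\bar\beta_n2^{-n(k-\delta)}=o(1).
\]
In situation (A),
$2^{-qh}\omega_{h_+}\le Ce^{\kappa(t-T)}(1+\bar t^{\,a}2^{a\gamma h})$, and $2^h$
is comparable to $s\jp{v_*}$ and bounded below. Apart from the exponential
factor, the first term contributes to $\Theta$ at most
$C\min\{\lambda_k(f),\var m_{2+\gamma}\}\le C(\lambda+\var)$. The second term
needs to be considered only if $\gamma>0$. Since $k+a\gamma\ge2$, it contributes
at most
\[
 C\var\,\bar t^{\,a}m_{k+(a+1)\gamma}\le C\var\,\bar t^{\,-1+(2-k)/\gamma},
\]
which is integrable at $t=0$.
\end{proof}

\begin{proposition}\label{prop:QQ}
For fixed $n_0$ and every $\eta>0$, we have $[Q_1^+]\le\eta(Y+U)+C_{\eta,n_0}$
for $n$ large, in each of the following cases:\\
(1) $p<\infty$;\\
(2) $p=\infty$, in situation (A), or in situation (B) with $d=N-2$, provided
that $\|f\|_2$ is uniformly bounded;\\
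(3) $p=\infty$, \eqref{Hcut} holds, and $q-\delta\ge N$.
\end{proposition}

\begin{proof}
(1) By \eqref{eq:Qa}, $[Q_1^+]\le C\eta Y+C_\eta\cM(q-N/p',p)$.

(2) By the second bound in \eqref{eq:Qb}, the terms $Q^l$ with $l\le l_0$
contribute at most $C_{l_0}$. Since $q-N+1\le k-1$ and $k>1$, the third bound
gives $\|Q^l\|_\infty\le C2^{(k-1-q+\gamma)l}\mu_lU$. So the other terms
contribute at most $C2^{-l_0}\cM(k,1)\,U$.

(3) Let $Z=\sup_j\int_0^T2^{\gamma j}\omega_jz_j(f)\,dt$. By \eqref{eq:Qc},
$[Q_1^+]\le C\eta Y+C_\eta Z$. It is therefore enough to show that
$Z\le\eta'Y+C_{\eta'}$ for every $\eta'>0$. If $Q^+$ denotes the full gain term,
then $\partial_tf+\nu_02^{\gamma j}f\le Q^+$ on $\Omega_j$. Duhamel's formula and
\eqref{eq:om} give
\[
 Z\le C\|\fin\|_{L^\infty_q}+C\sup_j\int_0^T\omega_j\,z_j(Q^+)\,dt .
\]
We split the kernel again, at a new level $n_1$. By \eqref{eq:Qd} and
$q-\delta>N-1$, the gain term of $b^{(n_1)}$ contributes at most
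$\eta'Y/2+C\cM(q-N,\infty)$. The rest of the kernel contributes at most
$CY\int(b-b^{(n_1)})\,d\sigma$. This follows from \eqref{eq:young} and
\eqref{eq:gv} for the gentle collisions, and from the computation made in
situation (C) for the violent ones. We conclude by taking $n_1$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}, and of Theorem~\ref{th1} with cutoff}
\label{sec:concl}

Suppose that Propositions~\ref{prop:VV} and~\ref{prop:QQ} both apply. We insert
them in Proposition~\ref{prop:main}, and choose first $n_0$ large and then
$\eta$ small. The terms in $Y$ are absorbed, and \eqref{eq:X} gives
\[
 \|f(T)\|_{L^p_q}\le C+\frac12U+C\int_0^T\lambda\,\|f\|_{L^p_q}\,dt
 \quad\text{for all }T .
\]
We take the supremum over a bounded range of $T$ and apply Gronwall's lemma.
This shows that $U\le C$, and then that
\begin{equation}\label{eq:final}
 X+Y+[Q_1^+]+[V]\le C .
\end{equation}

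We first use this for $(p,q)=(2,0)$, which removes the proviso in
Proposition~\ref{prop:QQ}(2). Case (i) of Theorem~\ref{th2} is then covered by
(A) and (B). Case (ii) is covered by (C), with $\delta>0$ small. Under
\eqref{Hcut}, we are in situation (A) if $q<N/p'$. If $q\ge N/p'$, we are in
situation (C), with $\delta=0$ when $q<2+N/p'$ and $\delta>0$ small otherwise.

It remains to remove the truncations. For $\phi\in C_c^2$, the functions
$\cL\phi$ associated with $b^{(n)}$ are continuous and converge locally
uniformly. They satisfy
\[
 |\cL\phi|\le C|u|^\gamma\int\min(1,s^2\jp u^2)\,\beta,
\]
and the right-hand side is negligible with respect to $|u|^{2+\gamma}$ as
$|u|\to\infty$. The entropy is bounded, and so is $m_{2+\gamma}$ away from $t=0$.
Hence a subsequence converges weakly in $L^1$, locally uniformly for $t>0$. Its
limit $f$ satisfies the weak formulation and all our bounds. Its energy is at
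most that of $\fin$. This energy is constant for $t>0$, as one sees by
approximating $|v|^2$ by test functions with bounded Hessians.

Let $\psi$ be convex and Lipschitz. By Jensen's inequality and \eqref{eq:geo},
$\cL\psi\ge-C|u|^{1+\gamma}$. So $\int f(t)\psi\ge\int\fin\psi-Ct$, for the
truncated solutions and hence for $f$. By monotone approximation,
$\liminf_{t\to0}\int f(t)\psi\ge\int\fin\psi$ for $\psi=L|v|^2\pm\phi$, where
$\phi\in C^2_c$ and $L$ is large. Together with the upper bound on the energy,
this shows that the energy is conserved and that $f(t)\rightharpoonup\fin$ as
$t\to0$. \qed

\section{The case of power singularities}\label{sec:sing}

We now assume \eqref{Hpow}. Proposition~\ref{prop:coer} does not apply to
truncated kernels. So we first let $n\to\infty$ for a fixed bounded and
compactly supported datum.

\begin{lemma}\label{lem:lim}
For such a datum, a subsequence of the solutions $f^n$ converges to a weak
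solution $f$ with kernel $b$, which is bounded in every $L^\infty_r$. It satisfies
Lemma~\ref{lem:mom} and, with $b_2=b-b^{(n_0)}$, inequality \eqref{eq:ode}
integrated between almost any two times, the time $0$ included.
\end{lemma}

\begin{proof}
By Section~\ref{sec:concl} (situations (A) and (B) with $p=\infty$), $f^n$ is
bounded in every $L^\infty_r$, uniformly in $n$ and $t$. By \eqref{eq:ode} with
$P=2$, the integrals $\int_0^T\cE_1(f^n)\,dt$ are bounded.

We use the following inequality from \cite[Sections 5 and 6]{ADVW}. If $g\ge0$
has mass bounded below, and bounded $L^1_1$ norm and entropy, then for any
angular kernel supported in $\theta\le\pi/2$,
\[
 \int|\hat F(y)|^2\int\min(1,s^2|y|^2)\,\beta\,dy
 \le C\iint g_*\int\E\big(F(v')-F(v)\big)^2\beta\,dv_*\,dv .
\]
We take $F=\zeta f^n$, with $\zeta$ smooth and supported in a ball
$B(x_0,\varrho_0/2)$, and $g=f^n1_{\{|v|\le R_0,\,|v-x_0|\ge\varrho_0\}}$. We
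restrict $b_2$ to angles so small that all the collisions involved are gentle.
Since $F(v')-F(v)=\zeta(v)(f^n(v')-f^n(v))+O(s|u|f^n(v'))$, the right-hand side
is at most $C\cE_1(f^n)+C$. Consequently
\[
 \limsup_n\int_0^T\!\!\int_{|y|\ge R}|\widehat{\zeta f^n}|^2\,dy\,dt
 \le CR^{-\alpha}.
\]
Along a subsequence, $f^n(t)$ converges weakly for every $t$. By the last
bound the convergence is strong in $L^2_{loc}(dt\,dv)$. After a further
extraction, it holds in every $L^P_r$, $P<\infty$, for almost every $t$. The
sources then converge, by the bilinear estimates \eqref{eq:young} and
\eqref{eq:V2}, and so does $\lambda$. The term in $\cE_\rho$ is handled by
Fatou's lemma.
\end{proof}

Propositions~\ref{prop:main}, \ref{prop:VV} and~\ref{prop:QQ}(1) and
Lemma~\ref{lem:M} therefore apply to $f$, with the same proofs. The
$L^\infty_r$ bounds of Lemma~\ref{lem:lim} depend on the truncation of the datum,
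and we use them only to know that all quantities are finite. In the next two
propositions, $n_0$ is large and fixed, and the constants may depend on it.

\begin{proposition}\label{prop:trace}
If $\alpha>1$, $q<2+N/p'$ and $\delta=0$, then $[V]\le C$.
\end{proposition}

\begin{proof}
Choose $\max(\alpha,q-N/p')<\alpha'<r_0<r_1<2$. We may suppose that
$s\le10^{-4}/R_0$ on the support of $b_2$. We apply \eqref{eq:carl} after
exchanging the two incoming particles. Let $x$ be the slow one and $y$ the fast
one. Then $y$ runs over $v+(v-x)^\perp$, and $s=|v-x|/|y-x|$. Since
$b\le Cs^{1-N-\alpha'}$,
\[
 V(v)\le C\int\frac{f(x)}{|v-x|^{N+\alpha'}}
 \int_{v+(v-x)^\perp}|y-x|^{1+\gamma+\alpha'}f(y)\,dy\,dx,
\]
where only violent collisions in the support of $b_2$ are counted. For these,
$|y-x|$ is comparable to $\jp y$, and $\jp v\le20s\jp y\le C|v-x|$ by
\eqref{eq:gv}. If $y\in\Omega_l$, it follows that $2^l\ge100R_0$ and
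$\jp v\le2^l/100$. Let $\tau_l$ be the supremum of $\int_{E\cap\Omega_l}f$ over
the hyperplanes allowed in Proposition~\ref{prop:coer}(b), with $\tau_l=0$ if
$2^l<100R_0$. On $\Omega_j$ we obtain
$V\le C2^{-j(N+\alpha')}\sum_{l\ge j}2^{l(1+\gamma+\alpha')}\tau_l$. Since
$2^{-qj}\omega_j$ is nondecreasing in $j$ and $q<\alpha'+N/p'$,
\begin{equation}\label{eq:Vtau}
 [V]\le C\int_0^Te^{\kappa(t-T)}\sum_l(1+\bar t^{\,a}2^{a\gamma l})\,
 2^{l(1+\gamma+\alpha')}\,\tau_l\,dt .
\end{equation}

Choose $P>1$ so close to $1$ that $(N+\gamma)/P'<r_0-\alpha'$ and
$L^1_2\cap L^p\subset L^P_{r_1}$. Put $\cE(r)=\cE_1((f\jp v^r)^{P/2})$. By
H\"older's inequality on $E\cap\Omega_l$ and Proposition~\ref{prop:coer}(b),
\[
 2^{l(1+\gamma)}\tau_l\le C2^{l((N+\gamma)/P'-r)}\,\cE(r)^{1/P}.
\]
The sum in \eqref{eq:Vtau} is thus at most
$C\cE(r_0)^{1/P}+C\bar t^{\,a}\cE(r_0+a\gamma)^{1/P}$. It is enough to prove that
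\begin{equation}\label{eq:Eint}
 \int_I\bar t^{\,a'P}\,\cE(r)\,dt\le C,\qquad r=r_0+a'\gamma,\quad a'\in\{0,a\},
\end{equation}
for every interval $I$ of length $1$.

The pair $(P,r_1)$ is in situation (A), so \eqref{eq:final} holds for it. This
has two consequences. First, $\cN=\|f\|_{L^P_r}$ satisfies
$\bar t^{\,a'}\cN\le C$, and even
$\bar t^{\,a'}\cN\le C\bar t^{\,(r_1-r_0)/\gamma}$ if $a'>0$. Second,
$\int_I\bar t^{\,a'}\|S\|_{L^P_r}\,dt\le C$, the sum over the shells being
convergent because $r_0<r_1$. We now multiply \eqref{eq:ode}, written for
$w=\jp v^r$ and $\rho=1$, by $\bar t^{\,a'}$, and we integrate. The derivative of
this factor produces the term $a't^{a'-1}\cN1_{t\le1}$, whose integral is
bounded. Since $\bar t^{\,a'}\cN^{1-P}\ge\bar t^{\,a'P}/C$, we obtain
\eqref{eq:Eint}.
\end{proof}

For $p=\infty$, we use Moser's iteration in a form which is $L^1$ in time.

\begin{proposition}\label{prop:moser}
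If $p=\infty$ and $\delta<q$, then $[Q_1^+]\le[V]+C$.
\end{proposition}

\begin{proof}
Fix $j$, and let $\cN_P=\|fw_j\|_{L^P(\rho_j)}$, where $w_j$ is the weight used
in the proof of Proposition~\ref{prop:main}. For $P\ge\max(2,\varsigma)$,
\eqref{eq:wj} gives
\begin{equation}\label{eq:loc}
 \omega_j\|gw_j\|_{L^P(\rho_j)}\le
 C\sum_i2^{-2|i-j|}\,\omega_i\,2^{-iN/P}\|g\|_{L^P(\Omega_i)}.
\end{equation}
We apply Proposition~\ref{prop:coer}(a) to $F=(fw_j)^{P/2}$, with $\Lambda$ a
large multiple of $P^2$. Since $x^{1-P}(x^P-y^P)_+\ge x-y$, inequality
\eqref{eq:ode} becomes
\[
 \cN_P'+P2^{\gamma j}\cN_P\le P2^{\gamma j}(CP^{2A_0})^{1/P}\cN_{p_1P/2}
 +C\lambda\,\cN_P+\|w_jS\|_{L^P(\rho_j)} .
\]
Put
\[
 I_P=\int_0^T2^{\gamma j}\omega_j\,e^{-C\int_0^t\lambda}\,\cN_P\,dt,\qquad
 \Sigma=\|\fin\|_{L^\infty_q}+[Q_1^+]+[V].
\]
Using $\omega_j'\le2^{\gamma j}\omega_j$ and \eqref{eq:loc}, we get
\[
 I_P\le\frac P{P-1}(CP^{2A_0})^{1/P}I_{p_1P/2}+\frac{C\Sigma}P .
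\]
We iterate along $P=P_0(2/p_1)^i$, $i\ge1$. The product of the factors is
bounded independently of $P_0$. By Fatou's lemma,
$[\jp v^\gamma f]_j\le CI_{P_0}+C\Sigma/P_0$.

Now $2^{-iN/P_0}\|f_i\|_{P_0}\le\eta\|f_i\|_\infty+C_{\eta,P_0}2^{-iN}\mu_i$. So
\eqref{eq:loc} and Lemma~\ref{lem:M} give $I_{P_0}\le C\eta Y+C_{\eta,P_0}$.
Taking the supremum over $j$ and $\eta$ small, we find
$Y\le C\Sigma/P_0+C_{P_0}$. On the other hand, $[Q_1^+]\le CY$ by the first bound
in \eqref{eq:Qb}, because $q>\delta$. We conclude by choosing $P_0$ large.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th1}]
The case $q=0$ is contained in Theorem~\ref{th2}. Let $q>0$.
\begin{itemize}
\item If $q\le2+(N-1)/p'$, we are in situation (B), with $d=N-1$ and $k=2$.
\item If $q>\alpha+N/p'$, we are in situation (C), with $\delta>0$ small.
\item In the remaining case, $\alpha>2-1/p'\ge1$ and $q<2+N/p'$, so
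Proposition~\ref{prop:trace} applies.
\end{itemize}
This takes care of $[V]$. The term $[Q_1^+]$ is bounded by
Proposition~\ref{prop:QQ}(1) if $p<\infty$, and by Proposition~\ref{prop:moser}
if $p=\infty$. As in Section~\ref{sec:concl}, we obtain \eqref{eq:final},
uniformly with respect to the truncation of the datum. This truncation is then
removed by the same compactness argument.
\end{proof}

\section{Behavior for irregular kernels}\label{sec:cex}

We now prove Theorem~\ref{th3}. When a fast particle meets a slow one at the
angle $\theta$, its speed is multiplied by about $c$. A family of thin shells
whose radii form a geometric progression of ratio $c$ is therefore not smoothed
by these collisions. Meanwhile the slow particles which are hit, at a rate of
order $s^{-2}$, build up a copy of this family reduced by the factor $s$. The
$L^p_q$ norm is thus multiplied by $s^{q-2-N/p'}$, which is large.

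\begin{proof}[Proof of Theorem~\ref{th3}]
\emph{Step 1: the construction.} We take $\beta=\sum_{n\ge1}\beta^n$ and
$\fin=1_{|v|\le1}+\sum_{n\ge1}g_n$, where $\beta^n$ has a bounded density
supported away from $0$, and $\int s^2\beta^n=\var_n\le2^{-n}$. Suppose that
$\beta^1,\dots,\beta^{n-1}$ and $\var_n>0$ have been chosen. Put
$L=1+\sum_{i<n}\int\beta^i$ and $\tau=4^{-n}/L$. We choose $\theta=\pi/m$, with
$m$ a large integer, so that the corresponding $s$ satisfies
\begin{equation}\label{eq:choice}
 2^{-n}\var_n\,\tau\,s^{q-2-N/p'}\ge n .
\end{equation}
If $N\ge3$, let $\Gamma=\{x:|x|\in c^{\mathbb Z}\}$. If $N=2$, we identify $\R^2$
with $\mathbb C$, and $\Gamma$ is the multiplicative group generated by $c$ and
$e^{{\rm i}\theta/2}$; it contains ${\rm i}$. In both cases $\Gamma$ has
dimension $d_*$.

We fix, independently of $n$, two smooth functions with values in $[0,1]$. The
first one, $\psi$, equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The second one,
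$\zeta$, equals $1$ on $[1,2]$ and $0$ outside $[1/2,3]$. For $R$ large, we put
\[
 h=\frac{4^n}{s^3R},\qquad
 \Phi(x)=\zeta(|x|)\,\psi\Big(\frac{{\rm dist}(x,\Gamma)}{h|x|}\Big),\qquad
 K=\{\Phi=1\}.
\]
If $R$ is large enough, $\Phi$ is smooth, $|\nabla\Phi|\le C/h$ and
$|{\rm supp}\,\Phi|\le C|K|$, with $C$ independent of $n$. Moreover
$|K|\le C_\theta h^{N-d_*}$. For $\varrho\in\{R,sR\}$, let
\[
 \phi_\varrho(v)=\Phi(v/\varrho),\qquad
 M_\varrho=\varrho^{N/p'-q}|K|^{1/p'},
\]
and let $g_n=2^{-n}M_R\,1_{RK}/|RK|$. Then $\|g_n\|_{L^p_q}\le C2^{-n}$ and
$\|g_n\|_{L^1_k}\le C_{n,\theta}R^{k-q+d_*/p'}$. We fix $R$ so large that the
last quantity is at most $2^{-n}$ and that $sR\ge n$. In this way
$\fin\in L^1_k\cap L^p_q$.

Let $\tilde\cL$ be the operator $\cL$ associated with the angular measure
$\sum_{i<n}\beta^i+\var_ns^{-2}\delta_\theta$, where $\delta_\theta$ is the Dirac
mass. For a fixed $\phi\in C_c^2$, the quantity $\E\phi(v')-\phi(v)$ is bounded by
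$C_\phi\jp u^2$ times the square of the angle, and it is
$C_\phi|u|$-Lipschitz in the angle. So we can concentrate $\beta^n$ so near
$\theta$, and require $\sum_{i>n}\var_i$ to be so small, that
\begin{equation}\label{eq:err}
 |\cL\phi_\varrho-\tilde\cL\phi_\varrho|\le4^{-n}M_\varrho\,\jp u^{2+\gamma},
 \qquad\varrho\in\{R,sR\}.
\end{equation}
This completes the induction.

\smallskip
\emph{Step 2: the pattern persists.} Suppose that a weak solution $f$ lies in
$L^1(0,T;L^1_{2+\gamma})\cap L^\infty(0,T;L^p_q)$. From now on the constants may
depend on $f$, but not on $n$, and $n$ is large. By H\"older's inequality and
weak continuity,
\begin{equation}\label{eq:up}
 \int_{{\rm supp}\,\phi_\varrho}f(t)\le CM_\varrho\qquad(0\le t\le T).
\end{equation}
If $v\notin{\rm supp}\,\phi_\varrho$, every collision contributes a nonnegative
amount to $\tilde\cL\phi_\varrho$. Let $v\in{\rm supp}\,\phi_\varrho$, and
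consider a collision at the angle $\theta$. By \eqref{eq:geo},
$\big||v'|-c|v|\big|\le2|v_*|$. If $N=2$, we have more precisely
$v'=v_*+ce^{\pm{\rm i}\theta/2}u$. The invariance of $\Gamma$ then gives
\[
 \phi_\varrho(v')-\phi_\varrho(v)\ge-Cs^2-C|v_*|/(h\varrho).
\]
Since $s^2h\varrho\ge1$, it follows that
$\tilde\cL\phi_\varrho\ge-CLR^\gamma\jp{v_*}^2$.

Let $t_n=\tau R^{-\gamma}$, which tends to $0$. By \eqref{eq:up}, these negative
terms and the error \eqref{eq:err} lower $\int f\phi_\varrho$ by at most
$C4^{-n}M_\varrho$ on $[0,t_n]$. In particular,
\begin{equation}\label{eq:low}
 \int f(t)\phi_R\ge(2^{-n}-C4^{-n})M_R\qquad(0\le t\le t_n).
\end{equation}

\smallskip
\emph{Step 3: the reduced copy is too large.} Let $R_0$ be such that the ball
$\{|v|\le R_0\}$ carries half of the mass at all times. This ball does not meet
${\rm supp}\,\phi_{sR}$. Consider a collision at the angle $\theta$ with
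$|v|\le R_0$ and $v_*\in{\rm supp}\,\phi_R$. Then $|u|\ge R/4$ and
$\big||v'|-s|v_*|\big|\le2R_0$. If $N=2$, we have more precisely
$|v'\pm{\rm i}se^{\pm{\rm i}\theta/2}v_*|\le R_0$. Hence
\[
 \phi_{sR}(v')\ge\phi_R(v_*)-C/(hsR)\ge\phi_R(v_*)-C4^{-n}.
\]
Among the nonnegative contributions to $\tilde\cL\phi_{sR}$, we keep only these.
By \eqref{eq:up} and \eqref{eq:low},
\[
 \int f(t_n)\,\phi_{sR}\ge
 C^{-1}\var_ns^{-2}\,\tau\,2^{-n}M_R-C4^{-n}M_{sR}.
\]
Since $M_R=s^{q-N/p'}M_{sR}$, \eqref{eq:choice} shows that the right-hand side is
at least $(n/C-C)M_{sR}$. This contradicts \eqref{eq:up} for large $n$.
\end{proof}

\end{document}
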